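\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\begin{document}

\title{Griffiths infinitesimal invariant and a Torelli theorem for special line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a special line bundle of degree $d$ on a curve $C$ of genus $g$. We study the normal function defined by $L^{2g-2}\otimes\omega_C^{-d}$ along the deformations of $(C,L)$ which preserve the sections of $L$. For a generic curve of genus $g\geqslant5$ and for every special $L$, we prove that its infinitesimal invariant, with the underlying polarized infinitesimal variation of Hodge structure, determines $(C,L)$ up to residuation. For pencils the result holds on every curve where the Petri map is injective, and generically in every degree $3\leqslant d\leqslant g-1$. For series of any higher dimension it fails on some special curves.
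\end{abstract}

\section*{Introduction}

One of the first uses of the infinitesimal invariant of a normal function was a Torelli theorem. A generic curve of genus $4$ has two trigonal pencils, and Griffiths \cite{grif} extracted the cubic equation of the canonical model from the invariant of their difference. The general theory was developed by Green \cite{green} and Voisin \cite{voi}, and Collino and Pirola \cite{cp} found an analogous statement for the Ceresa cycle in genus $3$.

Raviolo \cite{rav} extended Griffiths' theorem to a generic curve $C$ of genus $g\geqslant4$ with a complete base-point-free pencil $L$ of degree $g-1$. The two pencils $L$ and $\omega_C\otimes L^{-1}$ map $C$ to a quadric surface. He showed that the invariant of $L^2\otimes\omega_C^{-1}$ cuts out the image of $C$, on which a ruling of the quadric gives back $L$. Recently Verni \cite{verni} described the invariant completely in genus $4$. Fassina and Pirola \cite{fp} considered $L^{2g-2}\otimes\omega_C^{-d}$ in any degree $d$ and bounded the rank of this normal function.

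Here we treat the reconstruction problem for all special line bundles, that is, whenever $h^0(L)>0$ and $h^1(L)>0$. We attach to $(C,L)$ a datum of linear algebra $\mathcal I(C,L)$. It consists of the infinitesimal variation of Hodge structure along the universal Brill--Noether variety and of the infinitesimal invariant $\delta\nu$ of $L^{2g-2}\otimes\omega_C^{-d}$. No quadric or ruling is given in advance. The bundles $L$ and $\omega_C\otimes L^{-1}$ have isomorphic data, so one can only hope to recover $(C,L)$ up to residuation. We prove the following.

\begin{enumerate}
\item Let $C$ be generic of genus $g\geqslant5$ and let $L$ be \emph{any} special line bundle, with no condition on its degree, its number of sections or its base locus. Then $\mathcal I(C,L)$, with the Hodge metric on $H^0(\omega_C)$, determines $(C,L)$ up to residuation (Corollary \ref{torelli}). The metric only serves to normalize one scalar. On a given generic curve of genus $g\geqslant4$, the part of $\delta\nu$ that involves a \emph{single} holomorphic form already distinguishes $L$ from all other special bundles of its degree (Theorem \ref{main}).
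\item On \emph{every} curve, $\delta\nu$ distinguishes the complete special pencils of a given degree (Proposition \ref{pencil}). If $3\leqslant d\leqslant g-1$ and the Petri map of the pencil is injective, then $\mathcal I(C,L)$ determines $(C,L)$ up to residuation, with no genericity assumption and no metric. The same holds for the generic pencil when the Brill--Noether number is negative (Theorem \ref{pencils}).
\item For each $r\geqslant2$ there are infinitely many non-isomorphic pairs with $h^0(L)=r+1$ and the same datum (Proposition \ref{example}).
\end{enumerate}

The reconstruction theorems of Griffiths and Raviolo concern the case $d=g-1$ of (2), for a generic curve and a pencil without base points. In (1) the curve is found by the classical method of \cite{cggh}, and the difficulty is to find $L$. We show that two line bundles with the same invariant differ by torsion, and then we exclude torsion by a Gieseker--Petri theorem for two line bundles.

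There are three sections. In the first we compute the invariant. The second deals with generic curves and the third with pencils.

\section{The infinitesimal invariant of a special line bundle}\label{s1}

Curves are smooth, complex and projective of genus $g\geqslant4$. \emph{Generic} means in a dense Zariski open set, and \emph{very general} means outside a countable union of proper subvarieties. Let $L$ be special of degree $d$ on $C$. We write
\[
K=\omega_C,\quad H=H^0(K),\quad A=H^0(L),\quad B=H^0(KL^{-1}),\quad c=\frac d{2g-2}.
\]
The Petri map is $\mu:A\otimes B\to H$, and $V=V_L$ is its image.

First order deformations of $(C,L)$ are parametrized by $H^1(\Sigma_L)$, where $\Sigma_L$ is the sheaf of differential operators of order at most one on $L$. Those to which all sections extend form the space
\[
T=\ker\big(H^1(\Sigma_L)\to\operatorname{Hom}(H^0(L),H^1(L))\big).
\]
This is the tangent space of the Brill--Noether variety $\mathcal W^r_d$ over the Kuranishi family, with $r=h^0(L)-1$ \cite[Ch.~XXI]{acg}. Let $\xi_v\in H^1(T_C)=H^0(K^2)^*$ be the Kodaira--Spencer class of $v\in T$. The infinitesimal variation of Hodge structure is
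\[
\kappa:T\to(\Sym^2H)^*,\qquad\kappa(v)(Q)=\langle\xi_v,Q_{|C}\rangle .
\]

The bundle $M=L^{2g-2}K^{-d}$ defines a normal function $\nu$ on the relative Picard variety. Let $\tilde\nu$ be a local lifting to the flat bundle $\mathcal H$ with fibre $H^1(C,\CC)$. It gives a bilinear form $\beta(v,\omega)=\langle\nabla_v\tilde\nu,\omega\rangle$ on $T\times H$. The infinitesimal invariant $\delta\nu$ is the restriction of $\beta$ to the kernel of the map $T\otimes H\to H^*$ induced by $\kappa$ \cite{grif}. We set
\[
\mathcal I(C,L)=(H,T,\kappa,\delta\nu).
\]
An isomorphism of two such data is a pair of linear isomorphisms $H\to H'$, $T\to T'$ preserving $\kappa$ and $\delta\nu$. It is \emph{isometric} if it also preserves the Hodge metric $i\int\omega\wedge\bar\omega$.

The choice of $\tilde\nu$ gives a holomorphic connection on $M$, and every connection arises in this way. Given a local coordinate $z$, choose a frame $e$ of $L$ such that $e^{2g-2}dz^{-d}$ is horizontal. For $s=ae\in A$ and $t=be^{-1}dz\in B$ put
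\[
\lambda(s\otimes t)=\big((1-c)\dot ab-ca\dot b\big)dz^2,
\]
where the dot is $d/dz$. Under a change of coordinate, $a$ and $b$ transform as differentials of weights $c$ and $1-c$, up to reciprocal constants. Hence $\lambda:A\otimes B\to H^0(K^2)$ is well defined. It extends the Gaussian map on $\ker\mu$ of \cite[Ch.~XXI]{acg}. Let
\[
\Lambda_L=\{(\mu(\rho),\lambda(\rho))\mid\rho\in A\otimes B\}\subset H\oplus H^0(K^2).
\]
A change of connection acts on $\Lambda_L$ by a \emph{shear} $(\omega,q)\mapsto(\omega,q+\alpha\omega)$, with $\alpha\in H$ arbitrary. We write $\sim$ for equality up to a shear, and $k\cdot\Lambda=\{(\omega,kq)\mid(\omega,q)\in\Lambda\}$.

\begin{pro}\label{formula}
The connection gives an isomorphism $H^1(\Sigma_L)\cong H^1(T_C)\oplus H^1(\OO_C)$ under which
\[
T=\{(\xi,\eta)\mid\langle\xi,q\rangle+\langle\eta,\omega\rangle=0\text{ for all }(\omega,q)\in\Lambda_L\}.
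\]
Up to a nonzero factor depending only on $g$, which we suppress, $\beta((\xi,\eta),\omega)=-\langle\eta,\omega\rangle$. Consequently
\begin{equation}\label{Lambda}
\Lambda_L=\{(\omega,q)\mid\beta(v,\omega)=\langle\xi_v,q\rangle\text{ for all }v\in T\}.
\end{equation}
\end{pro}

\begin{proof}
In the frame $e$, write a section of $\Sigma_L$ as $f\partial_z+c\dot f+h$. Letting $f\partial_z$ act on $K$ by the Lie derivative, we get the operator $\nabla_{f\partial_z}+(2g-2)h$ on $M$. So $(f\partial_z,h)$ is intrinsic and splits $\Sigma_L$ as a sheaf of vector spaces. The cocycles with $h=0$ give the deformations of $M$ with constant monodromy. The $(0,1)$-part of $2\pi i\nabla_v\tilde\nu$ is therefore $\pm(2g-2)\eta$, which gives the formula for $\beta$.

The obstruction to extending $s$, paired with $t$, is the class in $H^1(K)$ of
\[
(f\dot ab+c\dot fab+hab)dz=f\big((1-c)\dot ab-ca\dot b\big)dz+hab\,dz+c\,d(fab).
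\]
The last term has class zero, since $d:H^1(\OO_C)\to H^1(K)$ vanishes. This describes $T$, and (\ref{Lambda}) follows by duality.
\end{proof}

Two extensions of $\delta\nu$ to $T\otimes H$ differ by $\langle\xi_v,\alpha\omega\rangle$ for some $\alpha\in H$. So each extension is the form $\beta$ of some connection, and \emph{on a given curve, knowing the infinitesimal invariant is the same as knowing $\Lambda_L$ up to a shear}.

\begin{oss}\label{res}
1) The meromorphic form $\lambda(s\otimes t)/st$ has at most simple poles, with divisor of residues
\begin{equation}\label{residue}
\dv(s)-c\dv(st).
\end{equation}
This is the dual form of Griffiths' formula for decomposable tensors, used in \cite{grif,rav,fp}.

2) We have $\Lambda_{KL^{-1}}\sim(-1)\cdot\Lambda_L$. Thus $\omega\mapsto-\omega$, $(\xi,\eta)\mapsto(\xi,-\eta)$ is an isometric isomorphism $\mathcal I(C,L)\cong\mathcal I(C,KL^{-1})$.
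\end{oss}

When the curve is not given, the datum still determines, up to a shear, the space
\[
J=\{(\omega,Q)\in H\oplus\Sym^2H\mid\beta(v,\omega)=\kappa(v)(Q)\text{ for all }v\in T\}.
\]
By (\ref{Lambda}), $(\omega,Q)\in J$ if and only if $(\omega,Q_{|C})\in\Lambda_L$. The space $J_0=J\cap\Sym^2H$ contains the space $I_2(C)$ of quadrics through the canonical image of $C$ in $\PP H^*$.

We recall two classical facts about a non-hyperelliptic curve \cite[Ch.~III]{acgh}. By Noether's theorem $\Sym^2H\to H^0(K^2)$ is onto, so $J$ maps onto $\Lambda_L$ and determines $V$. By the Enriques--Babbage theorem the base locus of $I_2(C)$ is $C$, unless $C$ is trigonal or a plane quintic. In those cases it is an irreducible surface $S$ of degree $g-2$: the scroll of trisecant lines, or the Veronese surface.

\begin{lem}\label{scalar}
Suppose that $\mathcal I(C,L)\cong\mathcal I(C',L')$ and that $C$ is not hyperelliptic.

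(a) If the Petri map of $L$ is injective, then $C'$ is not hyperelliptic and $I_2(C)=J_0=I_2(C')$.

(b) Suppose that the isomorphism identifies the canonical curves, so that $C'=C$. Then $\Lambda_{L'}\sim k\cdot\Lambda_L$ for some $k\in\CC^*$, and $|k|=1$ if the isomorphism is isometric.
\end{lem}

\begin{proof}
In (a) we have $I_2(C')\subset J_0=I_2(C)$. Moreover $\dim I_2(C')\geqslant\dim I_2(C)$, with strict inequality if $C'$ is hyperelliptic. In (b) the map $H\to H$ is multiplication by a scalar $k$, and it sends $(\omega,Q)$ to $k(\omega,kQ)$.
\end{proof}

\section{The Torelli theorem for a generic curve}\label{s2}

On a generic curve all Petri maps are injective, by the Gieseker--Petri theorem. For $0\neq\omega\in V_L$ we can then define
\[
\delta_\omega(L)=[\lambda(\mu^{-1}\omega)]\in H^0(K^2)/\omega H=\{\xi\in H^1(T_C)\mid\xi\cdot\omega=0\}^*.
\]
By (\ref{Lambda}) this is the functional $\xi\mapsto\delta\nu(v\otimes\omega)$, where $v\in T$ is any lifting of $\xi$. In particular it can be computed on any local section of $\mathcal W^r_d$ over the Kuranishi family, which is the setting of \cite{rav}. We will show that $\delta_\omega(L)$ determines $L$.

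\subsection{Relations between normal functions}

We use functional transcendence, as is done for the Betti map in \cite{acz}. The next lemma is a case of the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite[Theorem A]{bcfn}. We include the argument, which is theirs.

\begin{lem}\label{AS}
Let $G$ be a connected linear algebraic group whose Lie algebra satisfies $[\mathfrak g,\mathfrak g]=\mathfrak g$. Let $P\to Y$ be an algebraic principal $G$-bundle with a flat algebraic connection. Let $U$ be an irreducible analytic germ in a horizontal leaf, $W$ its Zariski closure, and $Z$ the Zariski closure of its image in $Y$. If the monodromy over the smooth locus $Z_{sm}$ is Zariski dense in $G$, then $\dim W\geqslant\dim U+\dim G$.
\end{lem}

\begin{proof}
Let $\Omega$ be the $\mathfrak g$-valued connection form. Choose a smooth dense open set $W^\circ\subset W$ lying over $Z_{sm}$ on which $\mathfrak h_w=\Omega(T_wW)$ has constant dimension. For vector fields $X,X'$ on $W^\circ$, flatness gives
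\[
X\Omega(X')-X'\Omega(X)-\Omega([X,X'])=-[\Omega(X),\Omega(X')].
\]
Taking $\Omega(X)=0$, we see that $\mathfrak h_w$ is constant along $\ker\Omega$, hence along $U$. It depends algebraically on $w$, so it is a constant subspace $\mathfrak h$. The same identity now shows that $\mathfrak h$ is a Lie subalgebra.

Let $G'$ be the smallest algebraic subgroup whose Lie algebra contains $\mathfrak h$. The tautological section of $P/G'$ over $W^\circ$ is horizontal, so the monodromy over $W^\circ$ lies in a conjugate of $G'$. The image of $\pi_1(W^\circ)$ in $\pi_1(Z_{sm})$ has finite index. Thus $G'=G$, and $\mathfrak h\supset[\mathfrak h,\mathfrak h]=[\mathfrak g,\mathfrak g]=\mathfrak g$ by \cite[7.9]{borel}. So $\Omega$ has rank $\dim G$ on $W^\circ$, and it vanishes on $U$.
\end{proof}

\begin{pro}\label{relation}
Let $\mathcal C\to Y$ be an algebraic family of curves, with $Y$ irreducible and \'etale over the moduli stack $\mathcal M_g$. Consider two algebraic line bundles on $\mathcal C$ with relative connections, their normal functions $\nu_1,\nu_2$, and the corresponding local liftings $\tilde\nu_1,\tilde\nu_2$. Suppose that
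\[
\langle\nabla\tilde\nu_2,\omega\rangle=k\,\langle\nabla\tilde\nu_1,\omega\rangle
\]
for a nowhere zero section $\omega$ of the Hodge bundle and a regular function $k$. Let $y\in Y$ be very general. Then either $\nu_1(y)$ and $\nu_2(y)$ are both torsion, or $k(y)\in\QQ$ and $\nu_2(y)=k(y)\nu_1(y)$ in $\operatorname{Pic}^0(C_y)\otimes\QQ$.
\end{pro}

\begin{proof}
As $y$ is very general, the Mumford--Tate group of $H^1(C_y)$ is $\operatorname{GSp}_{2g}$ and the level set of $k$ through $y$ is smooth. Let $Y_0$ be its component through $y$. Then $\dim Y_0\geqslant3g-4\geqslant2g$.

Near $y$, consider $\psi=\tilde\nu_2-k(y)\tilde\nu_1$ as a holomorphic map from $Y_0$ to $H^1(C_y,\CC)$. At every point the image of its differential is orthogonal to $\omega$, so its rank is less than $2g$. The fibre through $y$ therefore contains an irreducible germ $U$ at $y$ with
\begin{equation}\label{excess}
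\dim U>\dim Y_0-2g\geqslant0 .
\end{equation}
Let $Z\subset Y_0$ be the Zariski closure of $U$.

The forms $\nabla\tilde\nu_i\in H^0(\Omega^1_Y\otimes\mathcal H)$ are algebraic. Indeed, lift the relative connection Zariski locally to absolute connections. Their differences and their curvatures modulo $\Omega^2_Y$ form a relative \v Cech--de Rham cocycle with coefficients in $\Omega^1_Y$, which represents $\nabla\tilde\nu_i$ up to a constant factor. So the rule $\nabla\epsilon=\nabla\psi$ extends the Gauss--Manin connection to a flat algebraic connection on $\mathcal H\oplus\OO\epsilon$ over $Y_0$.

Consider the frames $(h_1,\dots,h_{2g},\epsilon+h)$, where $(h_i)$ is a symplectic basis and $h\in\mathcal H$. They form a flat principal bundle under $G=\Sp_{2g}\ltimes\CC^{2g}$, and $[\mathfrak g,\mathfrak g]=\mathfrak g$. Since $\epsilon-\psi+\psi(y)$ is horizontal, $U$ has a horizontal lifting inside the subvariety $\{h=0\}$, which has dimension $\dim Y_0+\dim G-2g$. By (\ref{excess}) and Lemma \ref{AS}, the Zariski closure $G_Z$ of the monodromy over $Z_{sm}$ is a proper subgroup of $G$.

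By the theorem of Deligne and Andr\'e \cite{andre}, the connected algebraic monodromy group of a polarized integral variation of Hodge structure is normal in the derived group of the generic Mumford--Tate group. For $\mathcal H$ on a resolution of $Z$ this derived group is $\Sp_{2g}$, because $y\in Z$. The monodromy is infinite, because the period map is not constant on $Z$. Hence $G_Z$ maps onto $\Sp_{2g}$. The standard representation is irreducible, so $G_Z\cap\CC^{2g}=0$. Thus $G_Z$ is reductive and fixes a point of the affine space $\CC^{2g}$. This means that
\[
[\nu_2]=k(y)[\nu_1]\quad\text{in }H^1(Z_{sm},\mathbb H_\QQ)\otimes\CC,
\]
where $\mathbb H_\QQ$ is the rational local system underlying $\mathcal H$ and $[\nu_i]$ is the cohomology class of $\nu_i$. These classes are rational. So either both vanish, or $k(y)\in\QQ$.

It remains to see that a section of the Jacobian fibration over $Z_{sm}$ with zero rational class is torsion. A multiple of it has a single-valued lifting, and so is divisible by every integer in the group of sections. This group is finitely generated by the Lang--N\'eron theorem, since the family has no fixed part. So that multiple is zero. The resulting relation extends to $y$ by continuity.
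\end{proof}

\subsection{The images of two Petri maps}

\begin{pro}\label{twoPetri}
Let $C$ be very general and let $L,L'$ be special of degrees $d,d'$. Suppose that $N=L'L^{-1}$ satisfies $N^m\cong K^n$ for some integers $m>0$ and $n$.

(a) If $d=d'$ and $L\not\cong L'$, then $V_L\cap V_{L'}=0$.

(b) If $0<|d-d'|<2g-2$, then $\dim(V_L\cap V_{L'})\leqslant1$.
\end{pro}

We adapt the method of Eisenbud--Harris \cite{eh} and Welters \cite{welters}. Let $\mathfrak o$ be the local ring of a smooth algebraic curve at a point, with uniformizer $\tau$. Let $\mathcal X\to\operatorname{Spec}\mathfrak o$ be a family with regular total space and smooth generic fibre. We assume that the special fibre is a reduced nodal chain $X_1\cup\dots\cup X_l$ with $g$ elliptic components, among them $X_1$ and $X_l$, and that the other components are rational. Let $p_j,q_j$ be the nodes on $X_j$, where $p_1$ and $q_l$ are auxiliary smooth points. We assume that $p_j-q_j$ is not torsion when $X_j$ is elliptic. In that case the units on $X_j^\circ=X_j\setminus\{p_j,q_j\}$ are constant.

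A line bundle on the generic fibre extends to $\mathcal X$, and its restriction to $X_j^\circ$ does not depend on the extension. We denote by $v_j$ the order of vanishing along $X_j$. Differentials are regarded as rational sections of $\omega_{\mathcal X/\mathfrak o}$.

\begin{lem}\label{chain}
Let $L,L'$ be special line bundles on the generic fibre. Then $\dim(V_L\cap V_{L'})$ is at most the number of elliptic components $X_j$ such that both $L$ and $L'$ are trivial on $X_j^\circ$.
\end{lem}

\begin{proof}
Fix an extension of $L$. The condition $v_j\geqslant0$ defines $\mathfrak o$-lattices $A_j\subset A$ and $B_j\subset B$. Their reductions $\bar A_j,\bar B_j$ are spaces of rational sections on $X_j$, regular away from the nodes. For $0\neq\rho\in A\otimes B$, let $w_j(\rho)$ be the largest $w$ such that $\rho\in\tau^wA_j\otimes B_j$. Clearly $w_j(\rho)\leqslant v_j(\mu(\rho))$.

\emph{Claim. If $w_j(\rho)=\min_iw_i(\rho)$, then $X_j$ is elliptic, $L$ is trivial on $X_j^\circ$, and $v_j(\mu(\rho))=w_j(\rho)$.}

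We may assume that the minimum is $0$. Let $\bar\rho\in\bar A_j\otimes\bar B_j$ be the reduction of $\rho$. If $j<l$, choose bases $(s_\alpha)$ of $A_j$ and $(t_\gamma)$ of $B_j$ which become bases of $A_{j+1}$ and $B_{j+1}$ when their elements are multiplied by suitable powers of $\tau$. Suppose that $\bar s_\alpha\otimes\bar t_\gamma$ occurs in $\bar\rho$. Then $v_{j+1}(s_\alpha t_\gamma)\geqslant w_{j+1}(\rho)\geqslant0$, so $s_\alpha t_\gamma$ is a regular section of $\omega_{\mathcal X/\mathfrak o}$ near $q_j$. Its periods along the vanishing cycle are zero, because that cycle separates the nearby fibres. So its residue at $q_j$ is zero, and the form $\bar s_\alpha\bar t_\gamma$ on $X_j$ is holomorphic at $q_j$.

Regard the elements of $\bar B_j$ as rational sections of $K_{X_j}\otimes L^{-1}$. We have shown that $\bar\rho$ has order at least $0$ for the tensor product of the filtrations by order at $q_j$. The same holds at $p_j$. At $p_1$ and $q_l$ this is automatic. Now choose bases of $\bar A_j$ and $\bar B_j$ adapted to both filtrations. For every term $\bar s\otimes\bar t$ of $\bar\rho$ in these bases, $\bar s\bar t$ is a nonzero holomorphic form on $X_j$. Hence $X_j$ is elliptic and $\bar s,\bar t$ have no zeros on $X_j^\circ$. Such sections are unique up to scalars, so $\bar\rho$ has only one term and its product is not zero. This proves the claim.

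Now let $\omega=\mu(\rho)$ satisfy $\min_iv_i(\omega)=0$. By the claim $\min_iw_i(\rho)=0$. If $v_j(\omega)=0$ then $w_j(\rho)=0$, so $X_j$ is elliptic and $L$ is trivial on $X_j^\circ$. The same applies to $L'$. Finally, $V_L\cap V_{L'}\cap H^0(\omega_{\mathcal X/\mathfrak o})$ is saturated in $H^0(\omega_{\mathcal X/\mathfrak o})$. Its reduction is therefore a subspace of $\bigoplus_jH^0(K_{X_j})$ of dimension $\dim(V_L\cap V_{L'})$, supported on the components in the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twoPetri}]
We choose the degeneration by means of a winding number function (compare \cite{hj}). Along an oriented smooth simple closed curve $\gamma\subset C$, the tangent vector trivializes $K$, hence $N^m$. Let $\phi(\gamma)\in\CC^*$ be the monodromy of an $m$-th root of this trivialization. It is an $m$-th root of unity, invariant under isotopy and under deformation of $(C,N)$. We look for disjoint curves $\gamma_i$ with connected complement and with $\phi(\gamma_i)\neq1$.

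In case (a) there are $g$ of them. Here $n=0$ and $\phi$ is a nontrivial character of $H_1(C,\mathbb Z)$. Take the first half $\gamma_1,\dots,\gamma_g$ of a symplectic basis with $\phi(\gamma_1)\neq1$, and replace $\gamma_i$ by $\gamma_i+\gamma_1$ whenever $\phi(\gamma_i)=1$. The new classes are again half of a symplectic basis, so they are represented by curves as required.

In case (b) there are $g-1$ of them. By the Poincar\'e--Hopf theorem, the product of $\phi$ over the boundary of a pair of pants is $\exp(\pm2\pi in/m)$. This is not $1$, because $n/m=(d'-d)/(2g-2)$. If at most $g-2$ curves have been chosen, their complement has genus at least $2$. It then contains a pair of pants none of whose boundary curves separates it, and one of these three can be added to the list.

For fixed $m,n$, the pairs $(C,N)$ form a finite \'etale cover of $\mathcal M_g$. Those for which some $L$ violates the statement form a constructible set. It is enough to show that this set is not dense in any connected component $\mathcal S$. If it were, it would contain all the points of $\mathcal S$ over a dense open set of $\mathcal M_g$. Take a one-parameter smoothing of a very general chain of $g$ elliptic curves, with smooth fibres in this open set. There is an orientation preserving diffeomorphism from $C$ to a nearby fibre which takes $\gamma_i$ to a nonseparating curve in the $i$-th elliptic piece. It is realized by a path in $\mathcal M_g$, along which we transport $N$. After a finite base change and resolution of the nodes, we get a family $\mathcal X$ as above, with bundles $L$ and $L'=LN$ on its generic fibre which violate the statement.

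Suppose that $N$ has a generator $e$ on the elliptic piece $X_j^\circ$ containing $\gamma_i$. The isomorphism $N^m\cong K^n$, multiplied by a power of $\tau$, specializes to $X_j^\circ$. Since units are constant, it sends $e^m$ to a constant multiple of $dz^n$, where $dz$ is the invariant form. A nonseparating simple closed curve on a flat torus has winding number zero. Hence $\phi(\gamma_i)=1$, which is false. So $N$ is nontrivial on all $g$ elliptic pieces in case (a), and on at least $g-1$ in case (b). This contradicts Lemma \ref{chain}.
\end{proof}

\subsection{Reconstruction of $(C,L)$}

\begin{teo}\label{main}
A generic curve $C$ of genus $g\geqslant4$ has the following properties, for all special line bundles $L,L'$ and all $0\neq\omega\in V_L\cap V_{L'}$.

(a) If $\delta_\omega(L')=\delta_\omega(L)$ and $\deg L'=\deg L$, then $L'\cong L$.

(b) If $\delta_\omega(L')=\delta_\omega(L)$ and $V_{L'}=V_L$, then $L'\cong L$ or $\{L,L'\}=\{\OO_C,K\}$.

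(c) If $\delta_\omega(L')=k\,\delta_\omega(L)$ and $\delta_\omega(L)\neq0$, then $k\in\QQ$.
\end{teo}

\begin{proof}
If $\delta_\omega(L')=k\delta_\omega(L)$, we can choose the connections so that
\[
\lambda'(\mu'^{-1}\omega)=k\lambda(\mu^{-1}\omega).
\]
Over the Gieseker--Petri curves, the tuples $(C,L,L',\omega,k)$ with such connections form a constructible family of finite type, since the degrees are bounded. Consider an irreducible locally closed subfamily dominating $\mathcal M_g$. Through a generic point of it we can choose a multisection $Y$, \'etale over $\mathcal M_g$, on which all these objects are defined and $h^0(L),h^0(L')$ are constant. Tangent vectors to $Y$ preserve the sections of $L$ and $L'$. So by (\ref{Lambda}) the two normal functions $\nu,\nu'$ satisfy the hypothesis of Proposition \ref{relation}.

If (a) or (b) failed on a dense set of curves, we could take $Y$ made of counterexamples, with $k=1$. At a very general point $\nu'-\nu$ is torsion, so Proposition \ref{twoPetri} applies. If $d=d'$ it gives $L\cong L'$. If $0<|d-d'|<2g-2$ and $V_L=V_{L'}$, it gives $\dim V_L=1$. Then $h^0=h^1=1$ for both bundles, so $d=d'=g-1$, which is absurd. If $|d-d'|=2g-2$, the bundles are $\OO_C$ and $K$. This proves (a) and (b).

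For (c), divide the locus $\delta_\omega(L)\neq0$ into finitely many irreducible locally closed pieces, and discard those which do not dominate $\mathcal M_g$. Suppose that $k$ is not a rational constant on one of the others. We can then choose $Y$ in it so that $k(y)\notin\QQ$ for very general $y$. By Proposition \ref{relation}, $\nu$ is torsion at the very general point, hence is a torsion section. Its infinitesimal invariant then vanishes, contrary to $\delta_\omega(L)\neq0$.
\end{proof}

\begin{cor}\label{torelli}
Let $C$ be a generic curve of genus $g\geqslant5$ and $L$ any special line bundle on it. Let $L'$ be a special line bundle on an arbitrary curve $C'$. Then $\mathcal I(C',L')$ is isometrically isomorphic to $\mathcal I(C,L)$ if and only if $(C',L')$ is isomorphic to $(C,L)$ or to $(C,KL^{-1})$.
\end{cor}

\begin{proof}
One direction is Remark \ref{res}. For the other, $C$ is cut out by quadrics, so Lemma \ref{scalar} gives $C'=C$ and $\Lambda_{L'}\sim k\cdot\Lambda_L$ with $|k|=1$. In particular $V_{L'}=V_L$, and $\delta_\omega(L')=k\delta_\omega(L)$ for any nonzero $\omega$ in this space. If $\delta_\omega(L)=0$, we apply Theorem \ref{main}(b). Otherwise $k=\pm1$ by (c). Replacing $L'$ by $KL'^{-1}$ if necessary, we have $k=1$, and (b) applies again.
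\end{proof}

\begin{oss}
The theorem gives a rule for finding $|L|$ on a generic curve. The class $\delta_\omega(L)$ records the polar part of $\lambda(\mu^{-1}\omega)/\omega$. The members of $|L|$ are exactly the effective divisors $D$ with the following property: for some nonzero $\omega\in V_L$ vanishing on $D$, these poles are simple with divisor of residues $D-c\dv(\omega)$. This follows from (\ref{residue}) and from Theorem \ref{main}(a) applied to $L'=\OO_C(D)$.
\end{oss}

\section{The Torelli theorem for pencils}\label{s3}

For pencils, direct arguments replace those of Section \ref{s2}. They apply to special curves and do not use the metric.

\subsection{The line bundle}

\begin{pro}\label{pencil}
Let $C$ be any curve. Let $L,L'$ be special of the same degree $d$, with $h^0(L)=h^0(L')\leqslant2$ and $\Lambda_{L'}\sim k\cdot\Lambda_L$ for some $k\in\CC^*$.

(a) If $k=1$, then $L'\cong L$.

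(b) If $h^0(L)=2$ and $3\leqslant d\leqslant g-2$, then $k=1$.

(c) If $h^0(L)=2$, $d=g-1$ and $\mu$ is injective, then $L'\cong L$ or $L'\cong KL^{-1}$.
\end{pro}

\begin{proof}
We look for corresponding nonzero elements of $\Lambda_L$ and $\Lambda_{L'}$ which both come from decomposable tensors. If $h^0(L)=1$, any nonzero element will do.

Let $h^0(L)=2$ and $n=h^1(L)=g+1-d$. At a generic point $p$ the vanishing orders of $A$ are $0,1$ and those of $B$ are $0,\dots,n-1$. Consider the elements $(\omega,q)\in\Lambda_L$ with
\begin{equation}\label{top}
\ord_p\omega\geqslant n,\qquad\ord_pq\geqslant n-1 .
\end{equation}
These conditions are unchanged by shears and by rescaling $q$. Take a basis $s_0,s_1$ of $A$ with $s_1(p)=0$, so that $f=s_1/s_0$ is a coordinate at $p$. For $\rho=s_0\otimes t_0+s_1\otimes t_1$ we have, in local frames,
\[
\omega=a_0(b_0+fb_1),\qquad q+c\dot\omega-(\dot a_0/a_0)\omega=a_0\dot fb_1 .
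\]
So (\ref{top}) forces $\ord_pt_1\geqslant n-1$, and then $\ord_pt_0\geqslant n$, that is, $t_0=0$. Thus (\ref{top}) defines a line, spanned by the image of $s\otimes t$ with $\ord_ps=1$ and $\ord_pt=n-1$. The same is true for $L'$.

In both cases (\ref{residue}) gives $D\in|L|$ and $D'\in|L'|$, contained in the same canonical divisor $E=\dv(\omega)$, with
\[
D'-cE=k(D-cE).
\]
This proves (a). For a pencil, the coefficient of $p$ in both $D-cE$ and $D'-cE$ is
\[
1-cn=-\frac{(d-2)(g-1-d)}{2g-2},
\]
which proves (b). In (c) the two pencils $|L|$ and $|KL^{-1}|$ have different moving parts, because $\mu$ is injective. Their fibres through $p$ are therefore different, and $E$ has a point of multiplicity one. There $D-cE$ and $D'-cE$ have coefficients $\pm\frac12$. So $k=\pm1$, and $D'=D$ or $D'=E-D$.
\end{proof}

\subsection{The cubic $\partial Q$}

Let $C$ be non-hyperelliptic. Choose a linear map $\omega\mapsto Q_\omega$ on $V$ with $(\omega,Q_\omega)\in J$, and define
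\[
\partial:\Sym^2V\to\Sym^3H,\qquad\partial(\omega_1\omega_2)=\omega_1Q_{\omega_2}+\omega_2Q_{\omega_1}.
\]
For $Q\in J_0\cap\Sym^2V$, the cubic $\partial Q$ is independent of the choices modulo $H\cdot J_0$. So its restriction to the base locus of $J_0$ depends only on $\mathcal I(C,L)$.

Let $\langle s,s'\rangle\subset A$ and $\langle t,t'\rangle\subset B$ be pencils whose four products are independent, and let
\begin{equation}\label{quadric}
Q=(st)(s't')-(st')(s't)\in I_2(C).
\end{equation}
For such a quadric we always choose $Q_{st}$ restricting to $\lambda(s\otimes t)$, and likewise for the other three products. Substituting the formula for $\lambda$ shows that $\partial Q$ vanishes on $C$. The next lemma is the analogue of the nonvanishing results of \cite{grif,rav}.

\begin{lem}\label{cubic}
For $Q$ as in (\ref{quadric}), the cubic $\partial Q$ does not vanish identically on the surface $S$ in the following cases.

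(a) $C$ is trigonal, one of the functions $s'/s$, $t'/t$ has degree $3$, and the other is not constant on its generic fibre.

(b) $C$ is a plane quintic and $L=\OO_C(1)(p'-p)$ with $p\neq p'$.
\end{lem}

\begin{proof}
A change of bases in the pencils multiplies $Q$ by a scalar, so we may take $s,t$ generic. In (a), by residuation, we may assume that $t'/t$ has degree $3$, and we let $\Gamma$ be the moving part of $\dv(t)$. In (b) the sections $s,t$ are given by lines through $p,p'$ respectively, and we let $\Gamma$ be the divisor cut by the first line. In both cases $\dv(st)=\Gamma+\Gamma'$ with disjoint supports. Define $\xi\in H^0(K^2)^*$ by
\[
\xi(q)=\sum_{x\in\Gamma}\Res_x\frac q{st}.
\]
By (\ref{residue}), $\xi(\lambda(s\otimes t))$ equals $-3c$ in (a) and $4-\frac52$ in (b). In particular it is not zero.

By the residue theorem $\xi$ kills $H_0\cdot H$, where $H_0=H^0(K(-\Gamma))+H^0(K(-\Gamma'))$. In (a) we have $H_0=H^0(K(-\Gamma))\oplus\CC st'$. In (b), $H_0$ consists of the conics through the intersection point of the two lines. In both cases $H_0$ is a hyperplane which contains $st$, $st'$, $s't$ and does not contain $s't'$. So $\xi$ has rank one as a quadratic form on $H$. It is the evaluation at a vector $u\in H^*$ with kernel $H_0$, and $[u]\in S$ because $\xi$ kills $I_2(C)$. Therefore
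\[
\partial Q(u)=u(s't')\,\xi(\lambda(s\otimes t))\neq0.\qedhere
\]
\end{proof}

\begin{pro}\label{curve}
Let $(C,L)$ and $(C',L')$ both have $h^0\geqslant2$, $h^1\geqslant2$ and injective Petri map. Then any isomorphism of their data identifies the canonical curves.
\end{pro}

\begin{proof}
The series $|L|$ and $|KL^{-1}|$ cannot both contain the same pencil plus fixed divisors, since this gives an element of $\ker\mu$. In particular the curves are not hyperelliptic, and $I_2(C)=I_2(C')$ by Lemma \ref{scalar}. We may assume that the base locus is a surface $S$. We claim that Lemma \ref{cubic} applies, and that the projection of $S$ to $\PP V^*=\PP(A\otimes B)^*$ is dense in the image of $C\times C$ by $|L|\times|KL^{-1}|$.

Suppose that $C$ has a trigonal bundle $G$. If $h^0(LG^{-1})=0$, the base-point-free pencil trick gives $h^0(LG)\geqslant2h^0(L)$. Hence $h^0(KL^{-1}G^{-1})\geqslant h^0(L)+h^1(L)-3>0$. Up to residuation we may thus assume that $KL^{-1}G^{-1}$ is effective, and then $LG^{-1}$ is not. Let $\Gamma\in|G|$ be generic and let $t_0\in B$ have no zero on $\Gamma$. Then $At_0$ injects into the two-dimensional space $H_{|\Gamma}$, so $\dim A=2$ and $At_0$ maps onto $H_{|\Gamma}$. This space is defined in $H^0(K_{|\Gamma})\cong\CC^3$ by an equation with three nonzero coefficients. For $t\in B$ it is preserved by multiplication by $t/t_0$, so $t/t_0$ is constant on $\Gamma$. The line spanned by $\Gamma$ therefore projects onto $\PP A^*\times\{\text{the image of }\Gamma\}$. The claim follows.

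Suppose that $C$ is a plane quintic. Up to residuation $d\leqslant5$. Base-point-free series of degree at most $5$ are cut by lines, so $L$ is $\OO_C(1)(-p)$ or $\OO_C(1)(p'-p)$. The Petri map is injective only in the second case with $p\neq p'$. Then $V$ is the space of conics through $p$ and $p'$, which maps the plane birationally to $\PP A^*\times\PP B^*$. The claim follows again.

By the claim, every $Q\in J_0\cap\Sym^2V$ satisfies $Q(a_i(x)b_j(y))=0$ identically, where $a_i,b_j$ are local expressions of bases of $A,B$. Applying $(1-c)\partial_x-c\partial_y$ and setting $x=y$, we see that $\partial Q$ vanishes on $C$. For the same reason it vanishes on $C'$. By Lemma \ref{cubic} some such cubic cuts on $S$ a curve of degree $3g-6$. This cannot contain two distinct curves of degree $2g-2$.
\end{proof}

\subsection{Reconstruction of $(C,L)$}

\begin{teo}\label{pencils}
Let $g\geqslant4$ and $3\leqslant d\leqslant g-1$. Let $(C,L)$ and $(C',L')$ be complete pencils of degree $d$ with isomorphic data. Assume one of the following:

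(i) both Petri maps are injective;

(ii) $2d<g+2$ and both pairs are generic $d$-sheeted covers of $\PP^1$.

\noindent Then $(C',L')\cong(C,L)$, or else $d=g-1$ and $(C',L')\cong(C,KL^{-1})$.
\end{teo}

\begin{proof}
By Lemma \ref{scalar} and Proposition \ref{pencil}, it suffices to show that the canonical curves coincide. In case (i) this is Proposition \ref{curve}.

In case (ii) the ramification divisor $R\in|KL^2|$ is reduced, and $C$ has gonality $d$. By \cite{ballico} we also have $h^0(L^j)=\max(j+1,jd-g+1)$ for $j\geqslant0$. The pencil trick identifies $\ker\mu$ with $H^0(KL^{-2})$, which has dimension $g+2-2d>0$, and so $V=H$. On this kernel $\lambda$ is multiplication by the Wronskian of the pencil. Hence $J_0$ is the space of quadrics through $R$. Let $Z$ be its base locus.

At a point $p\in R$ there is a constant $\epsilon$ such that $\dot a(p)=\epsilon a(p)$ for all sections of $L$. Hence $q(p)=\epsilon\omega(p)-c\dot\omega(p)$ for all $(\omega,q)\in\Lambda_L$. For $Q\in J_0$ it follows that
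\begin{equation}\label{tangent}
\partial Q(p)=-c\,\frac{d}{dz}(Q_{|C})(p).
\end{equation}

Suppose that $Z\subset C$. If $Q\in I_2(C)$, then $\partial Q$ vanishes at the $2g-2+2d$ points of $R$. If $Q\in J_0\setminus I_2(C)$, then $Q$ cuts on $C$ a divisor $R+F$ with $\deg F=2g-2-2d$, and by (\ref{tangent}) all zeros of $\partial Q$ on $Z$ lie in $F$. So in this case
\begin{equation}\label{I2}
I_2(C)=\{Q\in J_0\mid\partial Q\text{ vanishes at more than }2g-2\text{ points of }Z\}.
\end{equation}

\textit{Case 1. $d\geqslant4$.} Here $g\geqslant7$, and both curves are cut out by quadrics. So (\ref{I2}) applies to both and gives $C=C'$.

\textit{Case 2. $d=3$, $g\geqslant6$.} We check that $Z=R$ (compare \cite{bpz}). We have $Z\subset S$. Let $\ell$ be a ruling of $S$, spanned by $\Gamma\in|L|$, and choose a function $f$ with divisor $\Gamma-\Gamma_\infty$. Choose $\omega_0\in H$ with no zero on $\Gamma$, and an affine coordinate $w$ on $\ell\setminus\{\omega_0=0\}$. Then $\OO_\Gamma=\CC[w]/(P)$ for a monic cubic $P$, and $H_{|\Gamma}=\langle\omega_0,w\omega_0\rangle$.

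On $\OO_\Gamma$, the functional $h\mapsto\sum_\Gamma\Res(h\omega_0/f)$ kills $1$ and $w$. The functional $h\mapsto\sum_\Gamma\Res(h\,df/f)$ is the trace, which by Euler's formula is the coefficient of $w^2$ in $hP_w$ modulo $P$, where $P_w=dP/dw$. Hence $df$ is a nonzero multiple of $P_w\omega_0$ on $\Gamma$.

Now $H^0(K^2(-R))=df\cdot H^0(K(-2\Gamma_\infty))$. The last space restricts onto $H_{|\Gamma}$, since $h^0(KL^{-2})-h^0(KL^{-3})=2$. So the restriction of $J_0$ to $\ell$ is spanned by $P_w$ and $wP_w-3P$. Their common zeros are the multiple roots of $P$. This proves $Z=R$, and likewise $Z=R'$.

By (\ref{I2}) the two curves lie on the same smooth scroll $S$. They have the same class, namely three hyperplane sections minus $g-4$ rulings, so $C\cdot C'=3g+6$. Both are tangent to the rulings at the $2g+4$ points of $Z$. As $4g+8>3g+6$, they coincide.

\textit{Case 3. $d=3$, $g=5$.} Here $J_0=I_2(C)\oplus\CC Q_0$, and $I_2(C)$ is spanned by the minors of the $2\times3$ matrix defining the cubic scroll $S$. A linear syzygy of $J_0$ cannot involve $Q_0$, because $S$ is irreducible and nondegenerate. The syzygies of the minors involve all three of them. So $I_2(C)$ is the smallest subspace of $J_0$ which supports all its linear syzygies, and $C,C'$ lie on the same scroll.

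Since $h^0(KL^{-1})-h^0(KL^{-2})=2$, and likewise for $L'$, we can apply Lemma \ref{cubic}(a) to $(C',L')$. We get $Q\in I_2(C')=I_2(C)$ such that $\partial Q$ cuts on $S$ the curve $C'$ and one ruling. By (\ref{tangent}), $\partial Q$ vanishes at the $14$ points of $R\subset Z$. At most one of these lies on the ruling. Also $Z\cap C'$ has at most two points outside $R'$, since $Q_0$ cuts a divisor of degree $16$ on $C'$. So $R$ and $R'$ share at least $11$ points, at which $C$ and $C'$ are tangent. As $22>21=C\cdot C'$, the curves coincide.
\end{proof}

\begin{oss}
For a complete base-point-free pencil of degree $g-1$, the Petri map is injective exactly when $L^2\not\cong K$. So in the reconstruction theorem of \cite{rav}, the genericity of $C$ can be replaced by the condition that $L$ is not a theta characteristic.
\end{oss}

We conclude by showing that the bound $h^0(L)\leqslant2$ in Proposition \ref{pencil}(a) is sharp, and that Corollary \ref{torelli} does not extend to all curves.

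\begin{pro}\label{example}
Let $r\geqslant2$. For $g$ large there is a curve $C$ of genus $g$ with a one-dimensional family of special line bundles $L$ of degree $2r+2$, with $h^0(L)=r+1$, which all have the same $\Lambda_L$ up to a shear. They give infinitely many non-isomorphic pairs with isometrically isomorphic data.
\end{pro}

\begin{proof}
Let $\pi:C\to E$ be a branched double cover of a fixed elliptic curve, with $\pi_*\OO_C=\OO_E\oplus F^{-1}$. Then $K=\pi^*F$ and $\deg F=g-1$. Take $L=\pi^*N$ with $\deg N=r+1<g-1$, so that $A=H^0(N)$ and $B=H^0(FN^{-1})$.

Since $N$ is very ample, $H^0(N)\otimes\OO_E$ surjects onto the bundle of first jets $\mathcal P^1(N)$. For $g$ large, the kernel twisted by any line bundle of degree $g-r-2$ has no $H^1$. Hence
\[
A\otimes B\to H^0(E,\mathcal P^1(N)\otimes FN^{-1})
\]
is onto. The bound on $g$ is the same for all $N$, because they are translates of one another. The pair $(\mu(\rho),\lambda(\rho))$ is computed locally from $\sum ab$ and $\sum\dot ab$, hence from the image of $\rho$ under this map.

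Now replace $N$ by $N\otimes\eta$, where $\eta$ is a flat line bundle. Multiply the local frames of $L$ by horizontal frames of $\pi^*\eta$, which amounts to using the tensor product connection on $M\otimes\pi^*\eta^{2g-2}$. The transition functions of $\eta$ are constant, so neither the bundle $\mathcal P^1(N)\otimes FN^{-1}$ nor the local formulas change. Thus $\Lambda_L$ does not depend on $N$, and by Proposition \ref{formula} neither does $\mathcal I(C,L)$. Finally, $\pi^*$ is injective and $C$ has finitely many automorphisms.
\end{proof}

\begin{oss}
In these examples the Petri map is not injective. When $h^0(L)\geqslant3$ and $h^1(L)\geqslant3$, we do not know whether its injectivity suffices to recover $L$ on an arbitrary curve. By Proposition \ref{curve} it does suffice to recover $C$. We also do not know whether the metric can be omitted from Corollary \ref{torelli}.
\end{oss}

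\end{document}
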